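# Diversity of Rayleigh Product Channels: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider the slow fading channel whose matrix is a product of $N$ independent complex Gaussian matrices of arbitrary fixed sizes. Its diversity-multiplexing tradeoff (DMT), which is also that of multihop amplify-and-forward (AF) relaying, was found by Yang and Belfiore through an asymptotic analysis of joint eigenvalue densities. We give a short proof of their theorem, for all dimensions and all multiplexing gains, that uses no eigenvalue density. The idea is that the integer exponent in a Chernoff bound behaves as one more layer of antennas and can be exchanged with any other layer. After this exchange, a one-line determinant inequality for triangular matrices loses nothing in the exponent. The matching bound comes from an explicit outage event.

## I. Introduction

When every relay in a layered network amplifies and forwards its signal, the destination sees a product of fading matrices. The basic model for this situation is the Rayleigh product (RP) channel. Its reliability at high signal-to-noise ratio (SNR) is measured by the DMT of Zheng and Tse [2]. Yang and Belfiore computed this tradeoff for two factors in [3] and for any number of factors in [1, Th. 3.1]. The latter theorem is the central result of [1], on which its analysis of relaying schemes is built.

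The proof in [1] is an induction on the number of hops. It starts from the eigenvalue density of a correlated Wishart matrix and finds the exponential order of two families of determinants. It then solves a piecewise-linear optimization problem in three cases. An exact singular value density of the product, in terms of Meijer $G$-functions, was later derived from the Harish-Chandra–Itzykson–Zuber integral [4]. Tian [7] recently used that density to obtain sharp small-ball asymptotics, which correspond to zero multiplexing gain. For real matrices, the small-ball exponent is a learning coefficient of deep linear networks. It was computed by resolution of singularities in [8], identified with half a codimension in [9], and rederived for two and three factors in [10]. Multi-layer scattering is also the subject of [6]. The conclusion announced there involves only the three smallest dimensions, so it differs from the formula of [1], which separates $(3,3,3)$ from $(3,3,3,3)$.

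In this work, we prove the theorem of [1] in full from Gram–Schmidt orthogonalization, a Schur complement, and the inequalities of Markov and Hadamard. The proof has two halves.

First, we bound the outage probability by a negative moment of the determinant. The slopes of the DMT are integers, so integer moments are enough. The moment of order $-s$ is the Laplace transform of the squared norm of a product with an additional layer of $s$ antennas, and this transform is symmetric in all the layers. We may therefore always let the smallest layer, other than the source, play the role of the exponent. We then remove one antenna from every other layer and repeat.

Second, we exhibit the dominant outage event. For an integer multiplexing gain, a set of entries of the triangular factors is made small. For a fractional gain, the exponents of two such events are averaged.

Several ingredients are known, and are proved here only for completeness. Permutation invariance is due to Ipsen and Kieburg [5], and an elementary proof is sketched in [7, App. A]. The description of the maximum diversity by "ladders" is the filling rule of [7], which solves the integer program of [9]. An event built from the triangular decomposition is used in [7] for the small-ball lower bound. Triangular matrices have also served to bound outage probabilities in [11], [12]. A link between Gaussian coding bounds and RP channels was pointed out in [3]. To our knowledge, what is new is the induction that exchanges the Chernoff exponent with a layer, and the resulting density-free proof of the whole curve.

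As for notation, $\dagger$ is the conjugate transpose, $\|\cdot\|_F$ and $\|\cdot\|$ are the Frobenius and operator norms, and logarithms are to base 2. A *standard Gaussian* matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. We write $f\doteq\rho^{a}$ if $\log f/\log\rho\to a$ as $\rho\to\infty$, and use $\dot\le$, $\dot\ge$ for the one-sided versions. The entries of $(n_0,\dots,n_N)$ in increasing order are $\tilde n_0\le\dots\le\tilde n_N$.

Section II fixes the model. Section III states the theorem and its consequence for AF relaying, and Section IV concludes. The complete proof of the theorem consists of Lemma 3.1 and Appendices I and II.

## II. System Model and Basic Assumptions

### A. Channel Model

Let $H_l\in\mathbb C^{n_l\times n_{l-1}}$, $l=1,\dots,N$, be independent standard Gaussian matrices. We call
$$\Pi=H_N\cdots H_1$$
a *Gaussian product of dimension* $(n_0,\dots,n_N)$. The RP channel is $y=\sqrt\rho\,\Pi x+z$, where $z$ is standard Gaussian noise, $\mathbb E\|x\|^2\le n_0$, and $\rho$ is a fixed multiple of the SNR. The matrix used in [1] is $\Pi^\dagger$, which has the same singular values.

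### B. Diversity-Multiplexing Tradeoff

A rate $R=R(\rho)$ has multiplexing gain $r$ if $R/\log\rho\to r$. For $r=0$ we require $\liminf R>0$, as is the case for a fixed positive rate. The outage probability is
$$P_{\rm out}=\mathsf P\{\log\det(I+\rho\,\Pi^\dagger\Pi)<R\}.$$

*Definition 2.1:* The channel has DMT $d(\cdot)$ if $P_{\rm out}\doteq\rho^{-d(r)}$ for every rate with multiplexing gain $r$.

Multiplying $\rho$ by a constant does not affect this property. Neither does optimizing the input covariance, since $I$ is admissible and every admissible covariance is at most $n_0I$.

## III. The Rayleigh Product Channel

### A. Direct Characterization

*Theorem 3.1 (Yang and Belfiore [1]):* Put $n=\tilde n_0$ and
$$c_i=1-i+\min_{q=1,\dots,N}\left\lfloor\frac{\sum_{l=0}^q\tilde n_l-i}{q}\right\rfloor,\qquad i=1,\dots,n.$$
Let $d$ be the function on $[0,n]$ that is linear between consecutive integers and takes the values
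$$d(k)=\sum_{i=k+1}^n c_i,\qquad k=0,\dots,n.$$
Then $d$ is the DMT of the RP channel of dimension $(n_0,\dots,n_N)$.

*Proof:* Appendix II-A shows that $P_{\rm out}\ \dot\le\ \rho^{-d(r)}$, by a Chernoff bound whose exponent is minus the slope of $d$ at $r$. Appendix II-B constructs an outage event with the same exponent. ∎

### B. Characterization by Ladders

Both halves use the following form of $d$. To a vector $\mathbf m=(m_1,\dots,m_L)$ of positive integers, attach the $L$ *ladders* $m_l,\ m_l+1,\ m_l+2,\dots$ Merge them, with multiplicities, into one list $b_1\le b_2\le\cdots$, and put $B_j(\mathbf m)=b_1+\dots+b_j$.

*Lemma 3.1:* For $\mathbf m=(\tilde n_1,\dots,\tilde n_N)$ we have $c_i=1-i+b_{n+1-i}$. Consequently, the $c_i$ are decreasing positive integers, $d$ is convex, and
$$d(k)=B_{n-k}(\tilde n_1,\dots,\tilde n_N)+\binom k2-\binom n2. \tag{1}$$

*Proof:* The number of terms not exceeding an integer $x$ is
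$$\sum_{l=1}^N\max\{0,\,x+1-\tilde n_l\}=\max_{0\le q\le N}\Big\{q(x+1)-\sum_{l=1}^q\tilde n_l\Big\}.$$
Hence $b_j\le x$ if and only if $q(x+1)>\sum_{l=1}^q\tilde n_l+j-1$ for some $q\ge1$. This condition reads $x\ge\lfloor(\sum_{l=1}^q\tilde n_l+j-1)/q\rfloor$. Taking $j=n+1-i$ gives the formula for $c_i$. It follows that $c_i>c_{i+1}$ and $c_n=1-n+\tilde n_1\ge1$. Summing over $i>k$ gives (1). ∎

*Example 3.1:* For the dimension $(3,3,3)$ the list begins with $3,3,4$. Thus $(c_1,c_2,c_3)=(4,2,1)$ and $d(0)=7$. Let $Z$ be the symmetric function of Lemma A.2 below, whose last argument serves as the Chernoff exponent. For $r\le1$ the proof starts from the exponent $c_1=4$ and runs as follows:
$$Z(3,3,3,4)=Z(3,4,3,3)\ \dot\le\ \rho^{-3}Z(2,3,2,3)=\rho^{-3}Z(2,3,3,2)\ \dot\le\ \rho^{-5}Z(1,2,2,2)\ \dot\le\ \rho^{-7}.$$
Each equality is an exchange of layers, and each inequality removes one row and one column of a triangular matrix. Without the exchanges, the same steps would give only $3+2+1=6$.

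### C. DMT of the AF Scheme

In the AF scheme, relay layer $l$ multiplies its received signal by a matrix $D_l$ that depends on $H_l$ and $\rho$. Assume that, for a constant $\kappa$ and all large $\rho$,
$$\|D_l\|\le\kappa,\qquad \|D_l^{-1}\|\le\kappa\,(1+\|H_l\|_F). \tag{2}$$
This holds for the antenna-wise power normalization with capped gains analyzed in [1].

*Corollary 3.1:* Under (2), the AF scheme has the DMT $d$ of Theorem 3.1.

*Proof:* See Appendix III. ∎

## IV. Conclusion

The DMT of the RP channel has been obtained by an induction on the number of antennas in place of the number of hops. The symmetry between the Chernoff exponent and the layers replaces both the Wishart asymptotics and the optimization over eigenvalue exponents. The argument bypasses the joint density of these exponents, which is an intermediate result in [1], and it does not give the logarithmic factors found in [7]. The flip-and-forward scheme and the code constructions of [1] are separate results and have not been revisited.

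## Appendix I. Preliminaries

We repeatedly use one fact. If $H$ is standard Gaussian, and $U$ is independent of $H$ and has orthonormal columns, then $HU$ is standard Gaussian conditionally on $U$.

*Lemma A.1 (Permutation invariance [5]):* The law of the non-zero singular values of a Gaussian product does not change when its dimension $(m_0,\dots,m_L)$ is permuted.

*Proof:* Fix $1\le j\le L$. Write $A=H_j\cdots H_1=U\Sigma V^\dagger$, where $\Sigma$ is the diagonal matrix of non-zero singular values and $U,V$ have orthonormal columns. Since $A^\dagger$ is a Gaussian product of dimension $(m_j,\dots,m_0)$, reversing $(m_0,\dots,m_j)$ preserves the law of $\Sigma$.

If $j<L$, the full product has the same non-zero singular values as $H_L\cdots H_{j+2}\,G\,\Sigma$, where $G=H_{j+1}U$ is standard Gaussian given $A$. Their law thus depends on $(m_0,\dots,m_j)$ only through the law of $\Sigma$.

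So any initial segment of the dimension may be reversed. Two such reversals bring any chosen entry to the last position, and by induction they generate all permutations. ∎

*Lemma A.2 (The exponent is a layer):* Define $Z(m_0,\dots,m_L)=\mathbb E\exp(-\rho\|H_L\cdots H_1\|_F^2)$ for a Gaussian product of dimension $(m_0,\dots,m_L)$. Then $Z$ is symmetric in its arguments. If $\Pi$ has dimension $(n_0,\dots,n_N)$ and $s$ is a positive integer, then
$$\mathbb E\det(I+\rho\,\Pi^\dagger\Pi)^{-s}=Z(n_0,\dots,n_N,s). \tag{3}$$

*Proof:* The symmetry follows from Lemma A.1. Let $\lambda_i$ be the eigenvalues of $\Pi\Pi^\dagger$ and let $g$ be a standard Gaussian row vector. By unitary invariance, $\mathbb E_g\,e^{-\rho\|g\Pi\|^2}=\prod_i(1+\rho\lambda_i)^{-1}$. Apply this to the $s$ independent rows of the additional factor. ∎

A Gamma variable $X$ of shape $\nu$ has density $x^{\nu-1}e^{-x}/\Gamma(\nu)$. Directly from the density, for some $c_\nu'>0$,
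$$\mathbb E X^{-a}<\infty\quad(0<a<\nu),\qquad \mathsf P\{X\le x\}\ge c_\nu'\,x^\nu\quad(0<x\le1). \tag{4}$$

*Lemma A.3 (Triangular model):* Let $\Pi$ have dimension $(n,n_1,\dots,n_N)$ with all $n_l\ge n$. Then $\Pi^\dagger\Pi=T^\dagger T$ with $T=T_N\cdots T_1$, where the $T_l$ are $n\times n$ upper triangular matrices. The entries $T_l(i,j)$, $i\le j$, of all the factors are independent, and $|T_l(i,j)|^2$ is a Gamma variable of shape
$$\nu(l,i,j)=\begin{cases}n_l-i+1,& i=j,\\ 1,& i<j.\end{cases}$$
The diagonal entries are positive and the entries above the diagonal are $\mathcal{CN}(0,1)$.

*Proof:* This is the Bartlett decomposition [13], applied $N$ times. Put $Q_0=I$ and factor $H_lQ_{l-1}=Q_lT_l$ by Gram–Schmidt. Given $H_1,\dots,H_{l-1}$, the matrix $H_lQ_{l-1}$ is $n_l\times n$ standard Gaussian. Given also its earlier columns, its $j$th column has i.i.d. $\mathcal{CN}(0,1)$ coordinates on the first $j-1$ columns of $Q_l$. It has an independent standard Gaussian component in their orthogonal complement, of dimension $n_l-j+1$. This gives the stated laws, and $\Pi=Q_NT$. ∎

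## Appendix II. Proof of Theorem 3.1

By Lemma A.1 we may assume that $n=n_0\le n_1\le\dots\le n_N$.

### A. Upper Bound on the Outage Probability

*Proposition B.1:* Let $p\ge1$ and $L\ge2$. Let $\mathbf m=(m_1,\dots,m_L)$ consist of positive integers, at most one of which is smaller than $p$. Then
$$Z(p,\mathbf m)\ \dot\le\ \rho^{-B_p(\mathbf m)+\binom p2}.$$

*Proof:* We use induction on $p$. Both sides are symmetric in $\mathbf m$, so we may assume that $s=m_L$ is the smallest entry. Then $m_l\ge\max\{p,s\}$ for $l<L$. By (3),
$$Z(p,\mathbf m)=\mathbb E\det(I+\rho\,T^\dagger T)^{-s},$$
where $T$ is the triangular model of dimension $(p,m_1,\dots,m_{L-1})$. Write
$$T=\begin{pmatrix}t&u\\0&T'\end{pmatrix},\qquad t=\prod_{l<L}T_l(1,1).$$
The block $T'$ is the product of the factors $T_l$ with their first rows and columns deleted. It is therefore independent of $t$, and it is a triangular model of dimension $(p-1,m_1-1,\dots,m_{L-1}-1)$. Taking the Schur complement of the first entry gives
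$$\det(I+\rho T^\dagger T)=(1+\rho t^2)\det\Big(I+\rho T'^\dagger T'+\frac{\rho\,u^\dagger u}{1+\rho t^2}\Big)\ge(1+\rho t^2)\det(I+\rho T'^\dagger T').$$

Each $T_l(1,1)^2$ has shape $m_l\ge s$. So for every $0<a<s$, (4) yields
$$\mathbb E(1+\rho t^2)^{-s}\le\rho^{-a}\prod_{l<L}\mathbb E\,T_l(1,1)^{-2a}=O(\rho^{-a}).$$
Letting $a\uparrow s$ and using (3) for $T'$, we obtain
$$Z(p,\mathbf m)\ \dot\le\ \rho^{-s}\,Z(p-1,\mathbf m'),\qquad \mathbf m'=(m_1-1,\dots,m_{L-1}-1,\,s). \tag{5}$$

For $p=1$ the last factor is absent and $B_1(\mathbf m)=s$, which proves the claim. For $p\ge2$ the induction hypothesis applies to $(p-1,\mathbf m')$. The merged list of $\mathbf m'$ is obtained from that of $\mathbf m$ by deleting the lowest term $s$ and lowering all the others by one. Hence $B_{p-1}(\mathbf m')=B_p(\mathbf m)-s-(p-1)$, that is,
$$s+B_{p-1}(\mathbf m')-\binom{p-1}2=B_p(\mathbf m)-\binom p2 .$$
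Together with (5), this completes the induction. ∎

Now let $k\le r\le k+1$ with $k\in\{0,\dots,n-1\}$, and take $s=c_{k+1}$. This is a positive integer, and $-s$ is the slope of the convex function $d$ on $[k,k+1]$. Therefore
$$d(j)+js\ge d(r)+rs,\qquad j=0,\dots,n.$$
Put $\mathbf m=(n_1,\dots,n_N,s)$, and suppose that $j$ of its $n$ lowest terms come from the ladder of $s$. These terms sum to $js+\binom j2$, and the others sum to $B_{n-j}(n_1,\dots,n_N)$. By (1),
$$B_n(\mathbf m)-\binom n2=d(j)+js\ge d(r)+rs.$$
Markov's inequality, (3) and Proposition B.1 now give
$$P_{\rm out}\le2^{sR}\,Z(n,\mathbf m)\ \dot\le\ \rho^{rs}\rho^{-d(r)-rs}=\rho^{-d(r)}.$$

### B. Lower Bound on the Outage Probability

We use the triangular model of Lemma A.3. Fix $k\in\{0,\dots,n\}$, and suppose that $e_l$ of the $n-k$ lowest terms for $(n_1,\dots,n_N)$ come from ladder $l$. Put $k_l=n-e_1-\dots-e_l$, so that $n=k_0\ge\dots\ge k_N=k$. Define the set of positions
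$$S_k=\{(l,i,j):\ k_l<i\le j\le k_{l-1}\}.$$
It has two properties.

1) *Its total shape is $d(k)$.* The intervals $(k_l,k_{l-1}]$ have lengths $e_l$ and partition $(k,n]$. So by (1),
$$\sum_{S_k}\nu(l,i,j)=\sum_{l=1}^N\Big[e_ln_l+\binom{e_l}2\Big]-\sum_{i=k+1}^n(i-1)=d(k).$$

2) *It meets every term of $T(i,j)$ when $i>k$.* The entry $T(i,j)$ is the sum of the products $\prod_lT_l(i_l,i_{l-1})$ over $i=i_N\le\dots\le i_0=j$. Since $i_0\le k_0$ and $i_N>k_N$, there is a first $l\ge1$ with $i_l>k_l$. Then $k_l<i_l\le i_{l-1}\le k_{l-1}$, so $(l,i_l,i_{l-1})\in S_k$.

Write $r=k+\theta$ with $k\in\{0,\dots,n-1\}$ and $0\le\theta\le1$. Put $w=(1-\theta)\mathbf 1_{S_k}+\theta\,\mathbf 1_{S_{k+1}}$. For a fixed $\delta\in(0,1]$ and $\rho\ge1$, consider the event
$$\mathcal E_r=\big\{|T_l(i,j)|^2\le\delta\rho^{-w(l,i,j)}\ \text{ for all } l \text{ and all } i\le j\big\}.$$
By independence, (4) and property 1),
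$$\mathsf P(\mathcal E_r)\ \dot\ge\ \rho^{-(1-\theta)d(k)-\theta d(k+1)}=\rho^{-d(r)}.$$

By property 2), on $\mathcal E_r$ the $i$th row $\tau_i$ of $T$ satisfies
$$\rho\|\tau_i\|^2\le C\delta\cdot\begin{cases}\rho,& i\le k,\\ \rho^{\theta},& i=k+1,\\ 1,& i>k+1,\end{cases}$$
where $C$ depends only on $n$ and $N$. Hadamard's inequality then gives
$$\det(I+\rho\,TT^\dagger)\le\prod_{i=1}^n(1+\rho\|\tau_i\|^2)\le(1+C\delta)^n\rho^{r}.$$

If $r=0$, choose $\delta$ with $n\log(1+C\delta)<\liminf R$. Then $\mathcal E_0$ implies outage for large $\rho$. If $r>0$, then for each $r'\in[0,r)$ the event $\mathcal E_{r'}$ implies outage for large $\rho$, and we let $r'\uparrow r$. In both cases $P_{\rm out}\ \dot\ge\ \rho^{-d(r)}$, and the theorem is proved. ∎

## Appendix III. Proof of Corollary 3.1

Put $A_1=H_1$ and $A_{l+1}=H_{l+1}D_lA_l$. The mutual information of the scheme is
$$I_{\rm AF}=\log\det(I+\rho A_N^\dagger K^{-1}A_N).$$
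Here $K=I+\sum_{l<N}W_lW_l^\dagger$ is the noise covariance, with $W_l=H_ND_{N-1}\cdots H_{l+1}D_l$.

We construct Gaussian products $\Pi_l$ of dimension $(n_0,\dots,n_l)$, each a function of $H_1,\dots,H_l$, whose ordered singular values satisfy
$$\sigma_i(\Pi_l)\prod_{j<l}\|D_j^{-1}\|^{-1}\le\sigma_i(A_l)\le\kappa^{l-1}\sigma_i(\Pi_l). \tag{6}$$
Start with $\Pi_1=H_1$. Given $\Pi_l$, take full singular value decompositions $D_lA_l=U\Sigma V^\dagger$ and $\Pi_l=U'\Sigma'V'^\dagger$. By (6), $\Sigma=\Sigma'E$ for a diagonal matrix $E$ with entries between $\prod_{j\le l}\|D_j^{-1}\|^{-1}$ and $\kappa^l$.

Set $G=H_{l+1}U$ and $\Pi_{l+1}=GU'^\dagger\Pi_l$. The new factor $GU'^\dagger$ is standard Gaussian and independent of $H_1,\dots,H_l$. The matrices $A_{l+1}$ and $\Pi_{l+1}$ have the singular values of $G\Sigma'E$ and $G\Sigma'$, respectively. Hence (6) holds for $l+1$.

Since $K\succeq I$, (6) gives $I_{\rm AF}\le\log\det(I+\kappa^{2N-2}\rho\,\Pi_N^\dagger\Pi_N)$. In the other direction, all $\|H_l\|_F\le\log\rho$ outside an event whose probability decays faster than any power of $\rho$. When these bounds hold, (2) bounds $\|K\|$ and every $\|D_l^{-1}\|$ by a power of $\log\rho$, so that
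$$I_{\rm AF}\ge\log\det(I+\rho\,\Pi_N^\dagger\Pi_N)-O(\log\log\rho).$$
Adding $O(\log\log\rho)$ to a rate does not change its multiplexing gain. Theorem 3.1, applied to the two bounds, proves the corollary. ∎
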